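# The Scalar Tower of the Yang-Lee CFT at Four Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Yang-Lee universality class is described by the $i\phi^3$ field theory in $d=6-\epsilon$. The dimensions of $\phi$ and $\phi^3$ are known to six loops, but those of the higher scalar primaries only to one or two. We determine the dimension of $\phi^n$ through order $\epsilon^4$ for every $n\geq 3$. The main tool is a sum rule that follows from conformal symmetry and the linked-cluster theorem. It shows that the dimension is polynomial in $n$ through three loops and acquires a simple pole at $n=5/2$ at four loops. It also turns the equation of motion into one constraint per loop order. The remaining coefficients come from the known $n=1,3$ results and a next-to-leading semiclassical calculation at large $n$. The conditions are overdetermined through three loops, and they agree. Matching $\phi^4$ to the $M(2,5)$ minimal model, we estimate $\Delta_{\phi^4}\approx 7.8,\ 8.1,\ 8.2$ in $d=3,4,5$.

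## 1 Introduction and Summary

The partition function of an Ising ferromagnet vanishes only at imaginary magnetic field [1]. Above the critical temperature its zeros end at an edge, which is a critical point in its own right. Fisher [2] identified its continuum description as a scalar field with imaginary cubic coupling, whose upper critical dimension is six. Cardy [3] showed that in $d=2$ this Yang-Lee (YL) theory is the minimal model $M(2,5)$. No exact solution is known in between, and the lack of unitarity rules out the usual numerical bootstrap.

Hamiltonian methods on regularized spheres have recently given access to the YL spectrum. Arguello Cruz, Klebanov, Tarnopolsky and Xin [4] found $\Delta_\phi=0.214(2)$ and $\Delta_{\phi^3}=4.613(6)$ in $d=3$, in good agreement with Padé extrapolations of the $6-\epsilon$ expansion. Related work in $d=3$ appeared in [5,6], and fuzzy spheres have since been used in $d=4,5$ [7]. The $\epsilon$ expansions of these two dimensions are known to four [8], five [9,10] and six loops [11].

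Much less is known about the rest of the tower $\phi^n$. The authors of [4] proposed that $\phi^4$ becomes the quasiprimary of dimension $38/5$ in $M(2,5)$. They had only $\Delta_{\phi^4}=8+\frac{10}{9}\epsilon$, which was too little for an extrapolation. Zhang and Jin [12] later obtained the two-loop mixing matrices of scalar operators of dimension at most $10$, which covers $n\le5$. Antipin, Bersini and Sannino [13] found the leading power of $n$ at each loop order, using the semiclassical approach of [14]. We know of no complete result for any $n\geq4$ beyond two loops.

In this paper we obtain four loops for all $n$. Write

$$\Delta_n=2n+\gamma_n,\qquad \gamma_n=\sum_{L\ge1}\delta_L(n)\,\epsilon^L. \tag{1.1}$$

For $n=1$ and all $n\ge3$ we find

$$
\begin{aligned}
\delta_1={}&\frac{5n(n-3)}{18},\qquad \delta_2=-\frac{n(705n^2-2156n+1623)}{5832},\\
\delta_3={}&\frac{n(347265n^3-1641297n^2+2525303n-1298271)}{3779136}+\frac{2n(15n^2-47n+36)}{243}\zeta_3,\\
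\delta_4={}&-\frac{n(215713449n^4-1186730460n^3+2490432486n^2-2432430676n+975149745)}{2448880128}\\
&-\frac{n(48855n^3-177072n^2+187817n-56736)}{157464}\zeta_3+\frac{n(15n^2-47n+36)}{162}\zeta_4\\
&+\frac{20n(21n^3-90n^2+124n-57)}{2187}\zeta_5-\frac{385\,n(n-1)(n-2)(n-3)}{1259712\,(2n-5)}.
\end{aligned}\tag{1.2}
$$

Combining large-$n$ expansions with low-$n$ data is an established strategy [14]. For neutral operators in the quartic theory it was carried to next-to-leading order in [15], where a Lamé equation also appears. The cubic theory needs more. Here $\phi^2$ is a descendant, and the last term of (1.2) shows that a polynomial ansatz in $n$ is wrong. We therefore derive the dependence on $n$. A by-product is a version of multiplet recombination [16] that holds at a non-integer number of fields.

We work in formal perturbation theory, and rely on conformal invariance of the fixed point, the linked-cluster theorem and semiclassical quantization. The only diagrammatic inputs are published results quoted in section 2. The Padé values in section 5 are estimates without controlled errors.

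Section 2 sets up the theory on the cylinder. Section 3 derives the sum rule and its consequences, and section 4 contains the large-$n$ calculation. Section 5 combines them and extrapolates in $d$.

## 2 Field theory on the cylinder and its one-loop spectrum

The action is

$$S=\int d^dx\Big(\tfrac12(\partial\phi)^2+\tfrac g6\phi^3\Big). \tag{2.1}$$

The coupling $a=g^2/(4\pi)^3$ has beta function $-\epsilon a-\frac32a^2-\frac{125}{72}a^3+\dots$, so that $a_*=-\frac{2\epsilon}3\big(1+\frac{125}{162}\epsilon+\dots\big)$. The renormalization group functions of [8–10] give

$$
\begin{aligned}
\gamma_1={}&-\tfrac59\epsilon-\tfrac{43}{1458}\epsilon^2+\Big(\tfrac{8\zeta_3}{243}-\tfrac{8375}{472392}\Big)\epsilon^3+\Big(-\tfrac{3883409}{153055008}-\tfrac{358\zeta_3}{19683}+\tfrac{2\zeta_4}{81}-\tfrac{40\zeta_5}{2187}\Big)\epsilon^4,\\
\gamma_3={}&-\tfrac{125}{162}\epsilon^2+\Big(\tfrac{36755}{52488}+\tfrac{20\zeta_3}{27}\Big)\epsilon^3+\Big(-\tfrac{31725355}{17006112}-\tfrac{9673\zeta_3}{2187}+\tfrac{5\zeta_4}{9}+\tfrac{160\zeta_5}{81}\Big)\epsilon^4.
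\end{aligned}\tag{2.2}
$$

We quantize on $\mathbb R\times S^{d-1}$ and regard $\epsilon$ as a series in $g^2$. Let $s$ create the $\ell=0$ mode, and let the traceless tensors $a_\ell$ create the others. States are polynomials in these variables. The free six-dimensional Hamiltonian $D_0$ assigns energy $\ell+2$ to each quantum.

Degenerate perturbation theory brings the conformal generators to a form in which $\Gamma=D-D_0$ commutes with $D_0$, while $P$ raises $D_0$ by one and $K$ lowers it by one. With respect to the bilinear Fock product, $\Gamma$ is symmetric and $K=P^T$. We use $[K_\mu,P_\nu]=2\delta_{\mu\nu}D-2M_{\mu\nu}$.

By the linked-cluster theorem, the generators are normal-ordered sums of connected terms. A connected cubic diagram with $N$ legs has at least $N-2$ vertices. Hence

$$\text{a term taking } i \text{ particles to } i' \text{ particles is } O(g^{\,i+i'-2}), \tag{2.3}$$

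and its powers of $g$ have the parity of $i+i'$.

Two or more quanta of total spin $\ell$ have energy at least $\ell+4$. This forbids terms $1\to i$ in $\Gamma$ and $K$, and terms $i\to1$ in $\Gamma$ and $P$, for $i\ge2$. Changing the particle number by $r$ therefore costs at least $g^{r+2}$ in $\Gamma$ and at least $g^r$ in $P$ and $K$.

At one loop $\Gamma=\epsilon H$, where $H$ conserves particle number and commutes with the free conformal algebra. On $m$ particles, $H=-\frac59m+\sum_{\rm pairs}h$. The operator $h$ is a constant $h_\ell$ on the two-particle multiplet of spin $\ell$. The equation of motion $\Box\phi\propto\phi^2$ gives $h_0=\frac59$. The dimensions of the bilinear currents [17] give $h_\ell=\frac{4}{3(\ell+1)(\ell+2)}$ for even $\ell\ge2$. Since $h\le h_0$,

$$H\le\delta_1(m)=\tfrac5{18}m(m-3)\quad\text{on $m$ particles}, \tag{2.4}$$

with equality on $s^m$. (Evanescent states [18] need at least seven excited quanta and play no role at our order.)

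For $m\ge3$, all other states of energy $2m$ have fewer particles, and so have a smaller value of $H$. Nondegenerate perturbation theory then gives an eigenstate $\Phi_m\propto s^m+\dots$ whose $(m-r)$-particle part is $O(g^r)$. It is primary, because by (2.4) no state of energy $2m-1$ has the same eigenvalue. This is the operator $\phi^m$. We also set $\Phi_0=1$, $\Phi_1=s$ and $\Phi_2=0$.

We will use one more consequence of (2.4). Let $\mathcal C$ be the quadratic Casimir, which equals $D(D-d)-P\cdot K$ on scalars, and define

$$\mathcal A=\Gamma-\tfrac5{72}\epsilon\,\mathcal C. \tag{2.5}$$

On free $m$-particle multiplets $\mathcal C\ge2m(2m-6)$, with equality only for the multiplet of $s^m$. Thus $\mathcal A=O(g^4)$ on the multiplets of the $\Phi_m$. On all the other multiplets $\mathcal A/\epsilon$ is invertible, being strictly negative at leading order.

## 3 A sum rule for the operators $\phi^n$

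### 3.1 States with cluster structure

The state $s^2$ is a descendant of $\phi$, so $K_\mu s^2=2cP_\mu s$ with $c=O(g)$. We extend this relation to

$$K_\mu\Psi_n=c\,nP_\mu\Psi_{n-1},\qquad\langle\Psi_n|\Psi_n\rangle=n!, \tag{3.1}$$

starting from $\Psi_0=1$, $\Psi_1=s$, $\Psi_2=s^2$. For a scalar primary of dimension $\Delta$, the conformal algebra gives

$$
\begin{aligned}
K_\mu P^{2k}\Phi&=4k(\Delta+k-\tfrac d2)P_\mu P^{2k-2}\Phi,\\
\langle P^{2k}\Phi|P^{2k}\Phi\rangle&=16^kk!\,(\tfrac d2)_k(\Delta)_k(\Delta+1-\tfrac d2)_k\langle\Phi|\Phi\rangle.
\end{aligned}\tag{3.2}
$$

For $n\le5$ we therefore solve (3.1) by

$$\Psi_n=\sum_k\frac{n!}{(n-k)!}\,\frac{c^k\,P^{2k}\Phi_{n-k}}{4^kk!\,(\Delta_{n-k}+1-\frac d2)_k}, \tag{3.3}$$

where the norm condition fixes the scale of $\Phi_n$. Each multiplet enters through the Bessel series known from bulk local states in AdS [19]. The norm of $\Psi_2$ gives

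$$c^2=\frac{\Delta_\phi+1-d/2}{d\,\Delta_\phi}=-\frac{\epsilon}{216}+\dots \tag{3.4}$$

In each term of (3.3) the $(n-r)$-particle part is $O(g^r)$. For the terms built on $\Phi_1$, this uses $P^2s=O(g)\,s^2$.

Now write, through order $\alpha^5$,

$$\Psi(\alpha)=\sum_n\frac{\alpha^n}{n!}\Psi_n=e^{\mathcal W},\qquad\mathcal W=\alpha s+\sum_{j=3}^5\alpha^j\mathcal W_j. \tag{3.5}$$

Call a series *tree-like* if its $p$-particle term of order $\alpha^j$ is $O(g^{j+p-2})$. We show by induction on $j$ that $\mathcal W$ is tree-like.

If $\mathcal W$ is tree-like, then so is $e^{-\mathcal W}(K-c\alpha P)e^{\mathcal W}$. Indeed, by (2.3), a term in which $i$ annihilators act on $i_0\le i$ copies of $\mathcal W$ has order at least $j+p-2+2(i-i_0)$. Given the lower clusters, (3.1) therefore says that $\alpha^jK\mathcal W_j$ is tree-like.

Apart from $s^j$, the scalars of energy $2j\le10$ are

$$a_1^2;\qquad sa_1^2,\ a_2^2;\qquad s^2a_1^2,\ sa_2^2,\ a_1a_2a_1,\ a_3^2.$$

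In the free theory they are all descendants: the states $\Box^k\phi^m$ and the double divergence of the three-particle spin-2 primary. So the free $K$ is injective on the parts $\mathcal W_{j,p}$ with $p<j$. In terms of $g^{2-j-p}\mathcal W_{j,p}$, every correction to the free $K$ is suppressed by $g^2$.

The remaining part $\mathcal W_{j,j}$ is fixed by the vanishing of the $(\alpha\beta)^j$ term in $\log\langle\Psi(\beta)|\Psi(\alpha)\rangle$. There it is balanced by connected contractions, which are $O(g^{2j-2})$. All the rescaled parts are thus regular at $g=0$, which completes the induction.

For $n\ge6$ we *define* $\Psi_n$ by expanding $e^{\mathcal W}$, with $\mathcal W$ truncated as in (3.5). The errors in (3.1) are connected terms with $j\ge6$ and $p\ge2$. They are $O(g^6)$ in the first equation and $O(g^{10})$ in the second.

The same counting shows that the $(\alpha\beta)^j$ term of the connected expectation value of $\Gamma$ is $O(g^{2j-2})$. Since $(\alpha\beta)^je^{\alpha\beta}$ generates $n!/(n-j)!$, the function

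$$E(n)=\langle\Psi_n|\Gamma|\Psi_n\rangle/n! \tag{3.6}$$

is, at order $\epsilon^L$ with $L\le4$, a polynomial in $n$ of degree at most $L+1$. This holds for all $n\ge0$. Moreover $E(0)=0$ and $E(1)=E(2)=\gamma_1$.

### 3.2 Decoupling of the other multiplets

For $n\geq6$, the state $\Psi_n$ can overlap with multiplets other than those of the $\Phi_m$. Let $\Pi$ project onto them. We now show that $\Pi\Psi_n=O(g^4)$.

Consider the $(n-r)$-particle part of $\mathcal A\Psi_n$ for $r\ge1$. The $(n-r)$-particle part of $\Psi_n-s^n$ is $O(g^{r+2})$, and its $n$-particle part is $O(g^4)$. So this difference contributes only at order $g^{r+4}$.

In $\mathcal As^n$ there are just two sources of order $g^{r+2}$. One is the term of $\Gamma$ that turns $r+2$ zero modes into two quanta. The other, for $r=1$, is the term $s^2\to a_1$ of $K$ followed by the free $P$. The only two-particle scalar of energy $2r+4$ is $a_r^2$. Hence the $(n-r)$-particle part of $\mathcal A\Psi_n$ is

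$$g^{r+2}A_r\,\frac{n!}{(n-r-2)!}\,s^{n-r-2}a_r^2+O(g^{r+4}), \tag{3.7}$$

with $A_r$ independent of $n$.

Set $n=r+2\le5$, so that (3.3) applies. On each of its terms $\mathcal A=O(g^4)$, and each has an $(n-r)$-particle part of order $g^r$. Therefore $A_1=A_2=A_3=0$, and for every $n$

$$\mathcal A\Psi_n=O(g^4)\,s^n+O(g^5)\,s^{n-3}a_1^2+O(g^6). \tag{3.8}$$

Here $s^n=\Psi_n+O(g^3)$. The state $s^{n-3}a_1^2$ is a free descendant of $s^{n-1}$, so its projection is $O(g)$. Applying $\Pi$ gives $\mathcal A\,\Pi\Psi_n=O(g^4)\,\Pi\Psi_n+O(g^6)$. Since $\mathcal A/g^2$ is invertible on this subspace, $\Pi\Psi_n=O(g^4)$.

The other multiplets thus carry a fraction $O(g^8)$ of the norm of $\Psi_n$, and they change $E(n)$ only at five loops.

### 3.3 The sum rule

Let $w_k(n)$ be the fraction of the norm of $\Psi_n$ that lies along $P^{2k}\Phi_{n-k}$, and let $\rho_n=w_0(n)$. Projecting (3.1) on each multiplet and using (3.2) gives

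$$w_k(n)=\rho_{n-k}\,c^{2k}\,\frac{n!}{(n-k)!}\,\frac{(d/2)_k\,(\Delta_{n-k})_k}{k!\,(\Delta_{n-k}+1-d/2)_k}, \tag{3.9}$$

with $\rho_0=\rho_1=1$ and $\rho_2=0$. The $O(g^6)$ error in (3.1) multiplies an amplitude of order $g$ or smaller, and the weights are even in $g$. So (3.9) holds up to $O(\epsilon^4)$. We arrive at the sum rule

$$\sum_{k\ge0}w_k(n)=1+O(\epsilon^4),\qquad\sum_{k\ge0}w_k(n)\,\gamma_{n-k}=E(n)+O(\epsilon^5). \tag{3.10}$$

### 3.4 Dependence on $n$

Truncate $E$ at four loops, drop the error terms in (3.10), and replace $n$ by a complex variable $\nu$. The equations become

$$\rho(\nu)=1-\sum_{k\ge1}w_k(\nu),\qquad\gamma(\nu)=E(\nu)+\sum_{k\ge1}w_k(\nu)\,[\gamma(\nu)-\gamma(\nu-k)]. \tag{3.11}$$

For generic $\nu$ we have $w_k=O(\epsilon^k)$. Iteration then gives unique series in $\epsilon$ whose coefficients are rational in $\nu$, and the coefficient $\delta_L(\nu)$ is $O(\nu^{L+1})$ at infinity.

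We call a series regular at a point if all its coefficients are regular there. Poles can arise only from the last Pochhammer symbol in (3.9). Through four loops, the candidates in $\gamma(\nu)$ are $\nu=2,\frac52,3,\frac72,4$. At $\nu=0$ and $1$ all $w_{k\ge1}$ vanish, so $\gamma$ and $\rho$ take their physical values there. Let $\Delta(\nu)=2\nu+\gamma(\nu)$, and define $\nu_1=1+O(\epsilon)$ and $\nu_2=\frac12+O(\epsilon)$ by

$$\Delta(\nu_1)=\tfrac d2-1,\qquad\Delta(\nu_2)=\tfrac d2-2. \tag{3.12}$$

**The point $\nu=2$.** Only $w_1$ is singular here, with a simple pole at $\nu=\nu_1+1$. So $(\nu-\nu_1-1)\rho$ and $(\nu-\nu_1-1)\rho\gamma$ are regular. Both vanish at $\nu=2$, because $w_1(2)=1$, $w_{k\ge2}(2)=0$ and $E(2)=\gamma_1$. After division by $\nu-2$, the first becomes $1+O(\epsilon)$. Their ratio $\gamma(\nu)$ is therefore regular. Evaluating this ratio at the pole gives $\gamma(\nu_1+1)=\gamma(\nu_1)$, that is,

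$$\Delta(\nu_1)=\tfrac d2-1,\qquad\Delta(\nu_1+1)=\tfrac d2+1. \tag{3.13}$$

When the continued operator $\phi^\nu$ reaches the free-field dimension, its null descendant $\Box\phi^\nu$ takes the place of $\phi^{\nu+1}$. Note that $\Delta(2)$ itself differs from $\Delta_\phi+2$ beyond one loop.

**Integers $n\ge3$.** We argue by induction on $n$. Near $\nu=n$, put $k=n-2$. Both $w_k$, through $\rho(\nu-k)$, and $w_{k+1}$ have a pole at $\nu=\nu_1+n-1$. At this point (3.9) and (3.13) give

$$\frac{w_k(\nu)}{\rho(\nu-k)}=\frac{w_{k+1}(\nu)}{w_1(\nu-k)}=c^{2k}\,\nu(\nu-1)\cdots(\nu-k+1)\,\frac{(d/2)_k(d/2+1)_k}{k!\,(k+1)!}. \tag{3.14}$$

The residues of $\rho$ and $w_1$ at $\nu_1+1$ are opposite, and $\gamma(\nu_1+1)=\gamma(\nu_1)$. So the poles cancel in both sums in (3.10). The sum of the two terms is regular, and at $\nu=n$ it takes its physical value.

Through four loops there is one further difference between the continued and physical equations. The limit of $w_3(\nu)$ at $\nu=3$ is $O(\epsilon^3)$ rather than zero. It multiplies $\gamma_3-\gamma_0=O(\epsilon^2)$, and $\rho_3$ is needed only through $\epsilon^2$, so it has no effect. Thus $\gamma(\nu)$ is regular at $\nu=n$ and equals $\gamma_n$ through $\epsilon^4$.

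**Half-integers.** Near $\nu=\frac52$, the weight $w_2$ has a pole at $\nu_2+2$, with leading residue $R=-\frac{45}2c^4=-\frac5{10368}\epsilon^2$. In (3.11) it multiplies $\gamma(\nu)-\gamma(\nu-2)$. Since $\delta_1(\frac52)=\delta_1(\frac12)$, there is no pole at three loops. At four loops,

$$\epsilon^4\operatorname*{Res}_{\nu=5/2}\delta_4=R\,[\gamma(\nu_2+2)-\gamma(\nu_2)]+O(\epsilon^5). \tag{3.15}$$

Near $\nu=\frac72$, the weights $w_1$ and $w_3$ have poles of order $\epsilon^3$, with residues $-\frac{35}2c^2R$ and $+\frac{35}2c^2R$. They cancel in $\gamma(\nu)$, again because $\delta_1(\frac52)=\delta_1(\frac12)$.

We conclude that $\delta_1,\delta_2,\delta_3$ are polynomials of degrees at most $2,3,4$, and that $\delta_4$ is a quintic plus a simple pole at $\frac52$. All four vanish at $n=0$.

## 4 Semiclassical expansion at large $n$

### 4.1 The periodic orbit

At fixed $x=\epsilon n$ we have $\Delta_n=nC_0(x)+C_1(x)+O(1/n)$. The state $\phi^n$ corresponds to a homogeneous periodic solution on the cylinder [13]. The field $u=g\phi$ obeys

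$$\ddot u+\mu^2u+\tfrac12u^2=0,\qquad\mu=\tfrac d2-1. \tag{4.1}$$

Let $e=\frac12\dot u^2+\frac12\mu^2u^2+\frac16u^3$, let $J=\frac1{2\pi}\oint\dot u\,du$, and let $\kappa=g^2/{\rm Vol}(S^{d-1})$. Semiclassical quantization [20,15] gives

$$\Delta_n=\frac{e(J=\kappa n)}\kappa+\frac12\sum_{\ell\ge0}N_\ell\,(\Omega_\ell-\omega_\ell)+O(1/n). \tag{4.2}$$

Here $\omega_\ell=\ell+\mu$, and $N_\ell$ counts the spherical harmonics. The frequency of the orbit is $\Omega_0$. For $\ell\ge1$, $\Omega_\ell$ is the Floquet frequency of $\ddot\chi+(\omega_\ell^2+u)\chi=0$ that tends to $\omega_\ell$ at zero amplitude. We choose the renormalization scale so that the renormalized $\kappa$ equals $64a$ in every $d$.

At $\mu=2$, set $e=18432q$ and $J=9216t$. The period is $\pi\tau(q)$, where

$$
\begin{aligned}
\tau=\frac{dt}{dq}&={}_2F_1(\tfrac16,\tfrac56;1;432q)=1+60q+13860q^2+4084080q^3+1338557220q^4+\dots,\\
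q&=t-30t^2-2820t^3-463020t^4-95872644t^5+\dots
\end{aligned}\tag{4.3}
$$

Thus $\Omega_0=2/\tau$. The Hellmann-Feynman and virial theorems give the time averages

$$\tau\langle u^3\rangle=221184\,(t-q\tau),\qquad\tau\langle u^2\rangle=-8\tau\langle u\rangle=4608\,(6q\tau-5t). \tag{4.4}$$

From now on $t=-x/216$, its leading value at the fixed point. Then $C_0=2q/t$, or

$$C_0=2+\tfrac5{18}x-\tfrac{235}{1944}x^2+\tfrac{38585}{419904}x^3-\tfrac{2663129}{30233088}x^4+\dots \tag{4.5}$$

Rescaling $u$ and time gives $e(J;\mu)=(\mu/2)^6\,e\big((2/\mu)^5J;2\big)$. The $O(\epsilon)$ corrections to $\mu$ and $a_*$ in the classical term therefore give

$$C_1=108\,q-\tfrac{2620}3\Big(t\frac{dq}{dt}-q\Big)+F, \tag{4.6}$$

where $F$ is the renormalized sum in (4.2).

### 4.2 Renormalization

At large $\omega$,

$$
\begin{aligned}
\Omega&=\omega+\frac{\langle u\rangle}{2\omega}-\frac{\langle u^2\rangle}{8\omega^3}+\frac{2\langle u^3\rangle-\langle\dot u^2\rangle}{32\omega^5}+\dots,\\
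N_\ell&=\frac{2\omega\,\Gamma(\omega+\mu)}{\Gamma(2\mu+1)\Gamma(\omega-\mu+1)}=\frac{2\omega^{4-\epsilon}}{\Gamma(5-\epsilon)}\Big(1-\frac{1-\frac{13}{12}\epsilon}{\omega^2}-\frac{11\epsilon}{120\,\omega^4}+\dots\Big).
\end{aligned}\tag{4.7}
$$

We use $\langle\dot u^2\rangle=\mu^2\langle u^2\rangle+\frac12\langle u^3\rangle$. The coefficient of $\omega^{-1-\epsilon}$ in $\frac12N_\ell(\Omega-\omega)$ is then

$$\frac{1+\epsilon\psi(5)}{512}\langle u^3\rangle-\frac{43\,\epsilon}{15360}\langle u^2\rangle+O(\epsilon^2). \tag{4.8}$$

Summing over $\ell\ge2$ multiplies this by $1/\epsilon-\psi(4)$. The bare coupling is $a(1-\frac{3a}{2\epsilon})$, and $\kappa\partial_\kappa(e/\kappa)=\langle u^3\rangle/(12\kappa)$. The counterterm is thus $-\langle u^3\rangle/(512\epsilon)$, which cancels the pole.

Everything else can be evaluated in $d=6$. The six $\ell=1$ modes are generated by $P$ and $K$, so $\Omega_1=\Omega_0+1$. We obtain

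$$F=\frac{\langle u^3\rangle}{2048}-\frac{43\langle u^2\rangle}{15360}+\frac72(\Omega_0-2)+\frac{\mathcal S}{24},\qquad\mathcal S={\sum_{\omega\ge4}}'\omega^2(\omega^2-1)(\Omega-\omega). \tag{4.9}$$

The prime means that $\sum'\omega^k=\zeta(-k,4)$ for $k\ne-1$, while $\sum'\omega^{-1}=0$.

Finite curvature couplings $R\phi^2$ and $R^2\phi$ could in principle shift $\mu^2$ by $O(g^2)$. This would change the term of $C_1$ linear in $x$. That term, found below, already reproduces the one-loop $\Delta_\phi$, so there is no such shift.

### 4.3 The Lamé equation

Put $v=u+4$, $\lambda=\omega^2-4$ and $z=864q$. The fluctuation equation $\ddot\chi+(\lambda+v)\chi=0$ is the Lamé equation of index three, which we solve by Hermite's method [21]. The product $Q$ of the two Floquet solutions obeys $\dddot Q+4(\lambda+v)\dot Q+2\dot vQ=0$. Substitution verifies the solution

$$Q=\lambda^3-\tfrac12v\lambda^2+\big(\tfrac5{16}v^2-20\big)\lambda-\tfrac{25}{192}v^3+\tfrac{25}4v-\tfrac{50}3(1-z). \tag{4.10}$$

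Its first integral $W^2=(\lambda+v)Q^2+\frac12Q\ddot Q-\frac14\dot Q^2$ is

$$W^2=\lambda^2(\lambda+4)(\lambda+3)^2(\lambda-5)^2+4z\lambda(\lambda-5)(11\lambda^2+55\lambda+50)+500z^2\lambda, \tag{4.11}$$

and $\partial_\lambda\Omega=\langle Q\rangle/(2W)$.

The phase $\pi\tau\Omega$ is a multiple of $\pi$ at the band edges. So the periods of $d(\tau\Omega)$ on the curve (4.11) do not depend on $q$, and $\partial_q(\tau\Omega)$ is a meromorphic function on the curve. It is odd in $W$ and grows like $\sqrt\lambda$. It has at most simple poles at the moving branch points, and no pole at the fixed branch point $\lambda=0$. It is therefore $\lambda/W$ times a cubic in $\lambda$.

The four terms of (4.7), with $(\omega^2,u)$ replaced by $(\lambda,v)$, fix this cubic:

$$\partial_q(\tau\Omega)=\frac\lambda W\Big\{\tau_q\big[(\lambda+3)(\lambda+4)(\lambda-5)-2z(\lambda^2-30)\big]-288\,\tau(\lambda^2-25)\Big\}. \tag{4.12}$$

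As a check, at $\lambda=5$ the right side equals $\tau_q$, as $\Omega_1=1+2/\tau$ requires.

Order by order in $q$, the summand of $\mathcal S$ is now a rational function of $\omega$. The sums are done in Appendix A. Together with (4.4) they give

$$\tau F=72q+768q^2+(530472-1244160\zeta_3)q^3+(114940080-861995520\zeta_3+418037760\zeta_5)q^4+\dots \tag{4.13}$$

Substituting in (4.6), we find

$$C_1=-\tfrac56x+\tfrac{539}{1458}x^2+\Big(\tfrac{10\zeta_3}{81}-\tfrac{547099}{1259712}\Big)x^3+\Big(\tfrac{10988245}{22674816}-\tfrac{16285\zeta_3}{52488}+\tfrac{140\zeta_5}{729}\Big)x^4+\dots \tag{4.14}$$

## 5 Four-loop dimensions in various $d$

### 5.1 Fixing the coefficients

By section 3.4, $\delta_L$ has $L+1$ unknown coefficients for $L\le4$. There are five conditions at each order. The values at $n=1,3$ are given by (2.2). The coefficients of $n^{L+1}$ and $n^L$ are the $x^L$ coefficients of $C_0$ and $C_1$. Finally, (3.13) fixes $\delta_L(2)$ in terms of lower orders. Expanding it, one order at a time, gives

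$$
\begin{gathered}
\nu_1=1+\tfrac{\epsilon}{36}+\tfrac{217}{11664}\epsilon^2+\Big(\tfrac{18847}{1889568}-\tfrac{4\zeta_3}{243}\Big)\epsilon^3+\dots,\\
\gamma(2)-\gamma(1)=-\tfrac5{324}\epsilon^2-\tfrac{137}{209952}\epsilon^3+\Big(\tfrac{164159}{136048896}-\tfrac{\zeta_3}{4374}\Big)\epsilon^4+\dots
\end{gathered}\tag{5.1}
$$

At two loops, the values at $n=1,2,3$ already determine $\delta_2$ in (1.2). Its leading coefficients, $-\frac{235}{1944}$ and $\frac{539}{1458}$, agree with (4.5) and (4.14).

At three loops, the values at $n=1,3$ and the two semiclassical coefficients determine $\delta_3$. The result has

$$\delta_3(2)=-\tfrac{34733}{1889568}+\tfrac{8\zeta_3}{243},\tag{5.2}$$

which is exactly the value that (5.1) requires. This tests sections 3 and 4 against the published three-loop diagrams, in both the rational and the $\zeta_3$ parts.

At four loops we first need the pole. From $\delta_1$ and $\delta_2$ we find $\nu_2=\frac12-\frac{11}{144}\epsilon+\dots$ and $\gamma(\nu_2+2)-\gamma(\nu_2)=-\frac{385}{1296}\epsilon^2+\dots$. Then (3.15) gives

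$$\operatorname*{Res}_{n=5/2}\delta_4=\frac{1925}{13436928}. \tag{5.3}$$

The last term of (1.2) has this residue. It vanishes at $n=0,1,2,3$ and grows only like $n^3$, so it does not affect any of the five conditions. These conditions then fix the quintic, which completes the derivation of (1.2). No condition is left over as a check at this order.

For the first operator of interest, the result is

$$
\begin{aligned}
\Delta_{\phi^4}={}&8+\frac{10}9\epsilon-\frac{4279}{1458}\epsilon^2+\Big(\frac{4767149}{944784}+\frac{704\zeta_3}{243}\Big)\epsilon^3\\
&+\Big(-\frac{10365737201}{612220032}-\frac{494050\zeta_3}{19683}+\frac{176\zeta_4}{81}+\frac{27440\zeta_5}{2187}\Big)\epsilon^4+O(\epsilon^5).
\end{aligned}\tag{5.4}
$$

Numerically,

$$
\begin{aligned}
\Delta_{\phi^4}&=8+1.1111\,\epsilon-2.9348\,\epsilon^2+8.5283\,\epsilon^3-31.742\,\epsilon^4+\dots,\\
\Delta_{\phi^5}&=10+2.7778\,\epsilon-7.2599\,\epsilon^2+26.837\,\epsilon^3-124.13\,\epsilon^4+\dots
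\end{aligned}\tag{5.5}
$$

The two-loop terms in (5.5) should also follow from the mixing matrices of [12]. We have not made that comparison, and we claim no priority for those two terms.

### 5.2 Extrapolation to integer dimensions

Following [4], we identify $\phi^4$ in $d=2$ with the quasiprimary of dimension $38/5$ [22], and impose this value on the Padé approximants. The results are in Table 1. We omit the three-loop $[2,2]$ approximant, which has a pole at $\epsilon\approx2.8$.

| Loops | Approximant | $d=3$ | $d=4$ | $d=5$ |
|---|---|---|---|---|
| 2 | $[2,1]$ | 7.82 | 8.03 | 8.19 |
| 3 | $[3,1]$ | 8.01 | 8.26 | 8.31 |
| 4 | $[3,2]$ | 7.85 | 8.07 | 8.22 |
| 4 | $[2,3]$ | 7.83 | 8.05 | 8.22 |
| 4 | $[4,1]$ | 6.99 | 7.42 | 8.07 |

*Table 1: Two-sided Padé estimates of $\Delta_{\phi^4}$.*

We prefer the two near-diagonal four-loop approximants. For $\phi^3$ in $d=3$, the same four-loop procedure gives $4.60$ from $[3,2]$ and $4.41$ from $[4,1]$, while the fuzzy sphere value is $4.613(6)$ [4]. Our estimates are therefore

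$$\Delta_{\phi^4}\approx7.8\ \ (d=3),\qquad8.1\ \ (d=4),\qquad8.2\ \ (d=5). \tag{5.6}$$

The dimension rises below $d=6$ and turns over near $d=5$. The $d=3$ value is close to the rough fuzzy sphere estimate of [5], which places the next scalar primary above $\phi^3$ at about $8$ or higher. The numbers (5.6) assume the $d=2$ identification. Without it, the approximants differ too much at $\epsilon=4$ to test that identification.

## 6 Future Directions

A fuzzy sphere determination of the third scalar primary would test (5.6), and with it the matching to $M(2,5)$. A direct four-loop calculation of $\Delta_{\phi^4}$ would test the pole (5.3).

Reaching five loops requires the next semiclassical coefficient, as well as the mixing with other multiplets that section 3.2 shows to be negligible through four loops. It would also be useful to extend the sum rule to spinning operators, beginning with the subleading spin-2 primary $T'$ discussed in [4].

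## Appendix A: The sum over fluctuations

Let $y=24q$, $X=\omega^2$ and $X_j=X-j^2$. Equations (4.11) and (4.12) give $\partial_y(\tau\mathcal S)=\sum'\omega\,\mathcal G$, where

$$
\begin{gathered}
\mathcal G=\frac{\tau_yX_0X_1-12(\tau+6y\tau_y)(X+1)+360\,y\tau_y/X_3}{\sqrt{1+2yU+y^2V}}-\tau_yX_0X_1,\\
U=\frac{72(11X^2-33X+6)}{X_0X_1^2X_2X_3},\qquad V=\frac{648000}{X_0X_1^2X_2X_3^2}.
\end{gathered}\tag{A.1}
$$

Expand $\mathcal G=\sum_k\mathcal G_ky^k$. Each $\mathcal G_k$ is a multiple of $X+1$ plus partial fractions. Their coefficients and primed sums are listed in Table 2.

| Term $f$ | $\mathcal G_0$ | $\mathcal G_1$ | $\mathcal G_2$ | $\mathcal G_3$ | $\sum'\omega f$ |
|---|---|---|---|---|---|
| $X+1$ | $-12$ | $-210$ | $-\frac{15015}4$ | $-\frac{1616615}{24}$ | $-\frac{1683}{40}$ |
| $X_0^{-1}$ | | $144$ | $4860$ | $146330$ | $0$ |
| $X_0^{-2}$ | | | $-2592$ | $-60480$ | $\zeta_3-\frac{251}{216}$ |
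| $X_0^{-3}$ | | | | $51840$ | $\zeta_5-\frac{8051}{7776}$ |
| $X_1^{-1}$ | | $-624$ | $-12675$ | $-\frac{506675}2$ | $\frac1{24}$ |
| $X_1^{-2}$ | | $-1152$ | $-10728$ | $-98120$ | $\frac{25}{576}$ |
| $X_1^{-3}$ | | | $-57024$ | $-1124160$ | $\frac{\zeta_3}4-\frac{4129}{13824}$ |
| $X_1^{-4}$ | | | $-82944$ | $-1589760$ | $\frac{49885}{331776}-\frac{\zeta_3}8$ |
| $X_1^{-5}$ | | | | $-5529600$ | $\frac{\zeta_5}{16}+\frac{5\zeta_3}{64}-\frac{1263769}{7962624}$ |
| $X_1^{-6}$ | | | | $-6635520$ | $\frac{24947701}{191102976}-\frac{\zeta_5}{16}-\frac{7\zeta_3}{128}$ |
| $X_2^{-1}$ | | $-600$ | $-12750$ | $-\frac{534775}2$ | $\frac{23}{120}$ |
| $X_2^{-2}$ | | | $-18000$ | $-323500$ | $\frac{1669}{28800}$ |
| $X_2^{-3}$ | | | | $-600000$ | $\frac{\zeta_3}{16}-\frac{248569}{3456000}$ |
| $X_3^{-1}$ | | | $-225$ | $-\frac{16975}2$ | $\frac{73}{120}$ |
| $X_3^{-2}$ | | | | $4500$ | $\frac{5369}{43200}$ |

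*Table 2: Partial fractions of $\mathcal G_k$ and their sums.*

In each column, the simple-pole coefficients add up to the corresponding term of $-432\,y\tau_y$, as the logarithmic divergence (4.8) requires. Summing the columns gives

$$\partial_y(\tau\mathcal S)=\tfrac{5049}{10}+\tfrac{34579}4y+\Big(\tfrac{5148621}{32}-6480\zeta_3\Big)y^2+\Big(\tfrac{186405613}{64}-249420\zeta_3+120960\zeta_5\Big)y^3+\dots \tag{A.2}$$

We integrate with $\mathcal S=0$ at $y=0$ and insert the result in

$$\tau F=108(t-q\tau)-\tfrac{129}{10}(6q\tau-5t)+7(1-\tau)+\tfrac1{24}\tau\mathcal S, \tag{A.3}$$

which is (4.9) combined with (4.4). This gives (4.13).
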